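\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\L{\mathbb{L}}
\def\cH{\mathcal{H}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\ft{\mathfrak{t}}
\def\fa{\mathfrak{a}}
\def\bM{\mathbf{M}}
\def\tr{\operatorname{tr}}
\def\pr{\operatorname{pr}}
\def\Hess{\operatorname{Hess}}
\def\del{\partial}
\def\delb{\overline\partial}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Balanced embeddings of Sasaki manifolds]
{Balanced embeddings of irregular Sasaki manifolds and weighted extremal metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

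\begin{abstract}
We prove Donaldson's quantization theorem for Sasaki manifolds with an arbitrary, possibly irregular, Reeb field and an arbitrary automorphism group: every extremal Sasaki structure is a smooth limit of structures induced by twisted balanced embeddings into weighted spheres. The theorem holds for any positive weight on the scalar curvature, so it also applies to all weighted cscK metrics on polarized manifolds. Finite dimensional stability, uniqueness and a splitting theorem follow.
\end{abstract}

\maketitle

\section{Introduction}

Donaldson \cite{Don} showed that a constant scalar curvature K\"ahler (cscK) metric on a polarized manifold with discrete automorphism group is a smooth limit of \emph{balanced} metrics, which are the zeros of finite dimensional moment maps. Automorphisms obstruct the balanced equation. Sano and Tipler \cite{ST} removed the obstruction by twisting the moment map with a torus element, selected beforehand as the minimum of a convex function. We use their idea to prove Donaldson's theorem in two situations where it was missing: Sasaki manifolds with an irregular Reeb field, and weighted scalar curvature.

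Let $M$ be a compact connected Sasaki manifold of dimension $2n+1\ge 3$, let $Y$ be its complex cone without the vertex, and let $\xi$ be the Reeb field. Fix a maximal compact torus $T\subset \mathrm{Aut}(Y)$ containing the flow of $\xi$, with Lie algebra $\ft$ and complexification $T^c$. The $T$-invariant Sasaki structures on $(Y,\xi)$ are described by their \emph{potentials} $t=\log r^2$, where $r$ is the radial function. These form a space $\cH^T$. A potential has a volume form $d\nu_t$ and a moment map $\mu$ with values in the hyperplane $\{p\in\ft^*:\la p,\xi\ra=1\}$.

Fix smooth functions $v>0$ and $h$ on this hyperplane, and let $S_v$ be the weighted transverse scalar curvature \eqref{eq:Sv}. We call $t$ \emph{$(v,h)$-extremal} if
\[
S_v/v(\mu)-h(\mu)\quad\text{is an affine function of }\mu .
\]
For $v=1$, $h=0$ these are the extremal Sasaki structures of \cite{BGS}. They include Sasaki--Einstein and constant scalar curvature structures. For regular $\xi$ one obtains Lahdili's weighted cscK and weighted extremal metrics \cite{Lah}, such as K\"ahler--Ricci solitons and conformally K\"ahler Einstein--Maxwell metrics.

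For irregular $\xi$ there is no quotient variety and no line bundle whose powers could be used. We work instead with the spaces $R_\alpha$ of holomorphic functions on $Y$ of $T$-weight $\alpha$, and we always write $\lambda=\la\alpha,\xi\ra$. The weights used at level $k$ are selected by a \emph{window} $\chi_k$ of one of two types.
\begin{itemize}
\item[(I)] The Reeb field is arbitrary, and $\chi_k(\lambda)=k^{-n-1}\chi(\lambda/k)$. Here $\chi\in C_c^\infty(0,\infty)$ is any nonnegative function with $\int u^{n+1}\chi(u)\,du=1$.
\item[(II)] $Y$ is the complement of the zero section in $L^{-1}$ for a polarized manifold $(X,L)$, and $\xi$ is the standard rotation. We put $\chi_k(k)=k^{-n}$ and $\chi_k(\lambda)=0$ for $\lambda\ne k$.
\end{itemize}
Let $V_k$ be the sum of the $R_\alpha$ with $\chi_k(\lambda)>0$, and $N_k=\dim V_k$. In case (II), $V_k=H^0(X,L^k)$. A \emph{basis} of $V_k$ will always mean a basis $z=(z_j)$ of weight vectors, with weights $\alpha_j$. For large $k$ it defines a potential $t_z$ by
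\begin{equation}\label{eq:FS}
\sum_j|z_j|^2e^{-\lambda_jt_z}=1 .
\end{equation}
This is the Sasaki structure induced by the unit sphere of $\C^{N_k}$ with weights $\lambda_j$. On the link $\{t_z=0\}$ put $U_z=\sum_j(\lambda_j/k)|z_j|^2$. For $\zeta\in\ft$ put
\begin{equation}\label{eq:c}
c_\alpha(\zeta)=\chi_k(\lambda)\,v(\alpha/\lambda)\exp\Big(-\frac{h(\alpha/\lambda)}{2\lambda}+\la\alpha,\zeta\ra\Big).
\end{equation}
We call $z$ \emph{$\zeta$-balanced} if
\begin{equation}\label{eq:bal}
\bM(z)_{ij}:=\int_{\{t_z=0\}}z_i\bar z_j\,\frac{v(\mu)}{U_z}\,d\nu_{t_z}=c_{\alpha_j}(\zeta)\,\delta_{ij}.
\end{equation}
In case (II) we have $U_z=1$. If moreover $v=1$ and $h=0$, then \eqref{eq:bal} is the $\sigma$-balanced condition of \cite{ST}, and for $\zeta\in\R\xi$ it is Donaldson's. Our main result is the following.

\begin{theorem}\label{thm:main}
Fix $v$, $h$ and a window of type \textup{(I)} or \textup{(II)}. For large $k$ there is an element $\zeta_k\in\ft$, defined without reference to any special metric, with the following properties.
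\begin{enumerate}
\item If $t_\infty\in\cH^T$ is $(v,h)$-extremal, then for every large $k$ there is a $\zeta_k$-balanced basis $z_k$ of $V_k$. It is unique up to $T^c$ and unitary changes of basis in each $R_\alpha$. It can be chosen so that, in $C^\infty$, $t_{z_k}\to t_\infty$ and $U_{z_k}$ tends to a constant.
\item Conversely, suppose that along a sequence $k\to\infty$ there are $\zeta_k$-balanced bases $z_k$ such that $t_{z_k}\to t\in\cH^T$ and $U_{z_k}$ converges, both in $C^\infty$. Then $t$ is $(v,h)$-extremal.
\end{enumerate}
\end{theorem}

\begin{remark}
No other twist can occur in \eqref{eq:bal}, and $k^2\zeta_k$ converges to a multiple of the weighted extremal vector field. See Proposition \ref{prop:weight}.
\end{remark}

\noindent We give three applications. The first concerns the Kempf--Ness functional $Z_\zeta$ of \eqref{eq:bal}, defined in \eqref{eq:Z}. In the classical case it is the logarithm of the Chow norm, twisted by a character. So the next statement is the analytic form of asymptotic relative Chow polystability.

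\begin{corollary}\label{cor:stab}
If a $(v,h)$-extremal potential exists, then $Z_{\zeta_k}$ is proper modulo $T^c$ for all large $k$.
\end{corollary}

\noindent The second was known for extremal Sasaki structures \cite{vC} and for weighted K\"ahler metrics \cite{Lah2}.

\begin{corollary}\label{cor:uniq}
Any two $(v,h)$-extremal potentials in $\cH^T$ differ by an element of $T^c$.
\end{corollary}

\noindent The third extends the splitting theorem of \cite{AH,ST}. For log-concave $v$ it can also be deduced from \cite{AJL,DJL,HL}.

\begin{corollary}\label{cor:split}
Let $(X,L)=(X_1\times X_2,L_1\boxtimes L_2)$, with weights $v_1(p_1)v_2(p_2)$ and $h_1(p_1)+h_2(p_2)$. Every $(v,h)$-extremal metric in $2\pi c_1(L)$ is a product of $(v_i,h_i)$-extremal metrics.
\end{corollary}

We now compare Theorem \ref{thm:main} with earlier work. For extremal K\"ahler metrics on polarized manifolds it is due to Sano--Tipler \cite{ST}, Seyyedali \cite{Sey} and Mabuchi \cite{Mab}; see also \cite{Has}. The choice of the twist by convex minimization goes back to Tian--Zhu \cite{TZ}. It also appears in the anticanonical quantization of K\"ahler--Ricci solitons \cite{BWN,Ioos}. For general weights, Lahdili \cite[Appendix A]{Lah} introduced weighted Bergman kernels and a related notion of balanced metric. He showed that smooth limits of such metrics are weighted cscK, and that weighted cscK metrics are almost balanced. As far as we know, the existence of exact solutions has remained open.

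On the Sasaki side, Ross and Thomas \cite{RT} treated the quasi-regular case through embeddings of cyclic orbifolds in weighted projective spaces, and proved that a cscK metric implies K-semistability. They saw that several degrees must be combined with suitable coefficients, and \eqref{eq:bal} is modelled on their work. The quantization of geodesics in \cite{CDF} is also limited to the quasi-regular case. Irregular structures have been studied by approximating $\xi$ \cite{CS}, or by passing to a weighted problem on a regular quotient when there is one \cite{AC,JP}. Smooth spectral windows come from Herrmann--Hsiao--Marinescu--Shen \cite{HHMS}. The coefficients of the resulting expansions are studied in \cite{CHH,PaSh}. Every Sasaki structure can be approximated by embeddings into spheres \cite{LP,HHL}, but those embeddings are not required to solve an equation. We know of no earlier existence theorem for balanced embeddings with irregular Reeb field.

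Our proof follows the scheme of \cite{Don,ST}, with a Hessian estimate adapted from Phong--Sturm \cite{PS}. Two difficulties are new. First, $U_z$ is a second unknown, so the approximate solutions must solve a system. Second, near the ends of the window $c_\alpha$ can be smaller than any power of $k$. The natural norm on matrices then fails to control the operator norm, which the usual gradient flow argument requires. We instead invert the linearization directly in the operator norm.

\subsection{Plan of the paper}
Section \ref{sec:setup} fixes conventions and proves a uniform Szeg\H{o} kernel expansion. Section \ref{sec:mmap} describes \eqref{eq:bal} as a moment map equation, and Section \ref{sec:weight} determines $\zeta_k$. The theorem and its corollaries are proved in Section \ref{sec:proof}.

\section{Setup}\label{sec:setup}

\subsection{Weighted extremal structures}
For $\zeta\in\ft$ let $D_\zeta=-\frac12J\zeta$, and let $\exp(D_\zeta)\in T^c$ be its time one flow. For $s\in R_\alpha$ we have $\zeta s=i\la\alpha,\zeta\ra s$ and $D_\zeta|s|^2=\la\alpha,\zeta\ra|s|^2$. A potential is a smooth $T$-invariant function $t$ on $Y$ such that $D_\xi t=1$ and $\omega_t=i\del\delb t$ is positive transversally to $\xi$ and $J\xi$. We identify $M$ with the orbit space of $D_\xi$, and hence with each link $M_t=\{t=0\}$. Set
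\[
\eta_t=\tfrac i2(\delb-\del)t,\qquad d\nu_t=\frac{\eta_t\wedge\omega_t^n}{(2\pi)^{n+1}n!},\qquad \theta_\zeta=\la\mu,\zeta\ra=D_\zeta t .
\]
The map $\zeta\mapsto\theta_\zeta$ is injective, and its image consists of the affine functions of $\mu$.

All differential operators below are transverse. We write $\Delta=\omega^{a\bar b}\del_a\del_{\bar b}$, $\nabla\phi=\omega^{a\bar b}\phi_{\bar b}\del_a$ and $\cD\phi=\delb\nabla\phi$. The trace of the Ricci form is denoted by $S$. Complete $\xi$ to a basis of $\ft$, and let $\mu_i$ and $D_i$ correspond to the added vectors. Then $D_i\phi=\la\del\mu_i,\del\phi\ra$ for $\phi\in C^\infty(M,\R)^T$. Put $\Gamma_{ij}=D_i\mu_j$. We abbreviate $v(\mu)$ and $h(\mu)$ to $v$ and $h$, and sum over repeated indices. Define
\begin{equation}\label{eq:Sv}
S_v=vS-2\Delta v+v_{ij}\Gamma_{ij},\qquad \Delta_v\phi=\Delta\phi+\la\del\log v,\del\phi\ra .
\end{equation}
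Thus $2S_v$ is the weighted scalar curvature of \cite{Lah}.

We use three standard facts. They rest on local computations and on transverse Hodge theory; see \cite{Lah} and \cite{EKA,BGS,FOW}.
\begin{itemize}
\item[(F1)] Along a path of potentials, the derivative of $v\,d\nu$ is $(\Delta_v\dot t)\,v\,d\nu$. Hence $\bar\mu=\int\mu\,v\,d\nu\in\ft^*$ does not depend on $t$, and there is a functional $E$ with
\[
\dot E=\int\dot t\,v\,d\nu,\qquad \ddot E=\int(\ddot t-|\del\dot t|^2)\,v\,d\nu .
\]
\item[(F2)] If $S_v/v=H(\mu)$ at some potential, then the linearization of $S_v/v-H(\mu)$ there is $-\L$, where $\L=v^{-1}\cD^*v\cD$ \cite[Appendix B]{Lah}.
\item[(F3)] On $C^\infty(M,\R)^T$ one has $\ker\L=\ker\cD=\{\theta_\zeta:\zeta\in\ft\}$, and the image of $\L$ is the $L^2(v\,d\nu)$-orthogonal complement of this space.
\end{itemize}
The maximality of $T$ enters in (F3): an element of $\ker\cD$ generates a holomorphic Killing field commuting with $T$.

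Every potential $t_\infty$ has a $C^4$-neighbourhood $\cU$ on which, with a uniform constant,
\begin{equation}\label{eq:gap}
\min_{\zeta\in\ft}\|\phi-\theta_\zeta\|_{W^{2,2}}\le C\|\cD\phi\|_{L^2},\qquad \phi\in C^\infty(M,\R)^T .
\end{equation}
Indeed, for $t\in\cU$ choose $\zeta$ so that $\phi-\theta_\zeta$ is orthogonal to $\ker\cD_{t_\infty}$. Apply the elliptic estimate for $\cD_{t_\infty}$ to it, and absorb the small operator $\cD_t-\cD_{t_\infty}$.

\subsection{Quantization}
For $t\in\cH^T$ and $f\in C^\infty(M,\R)^T$, consider the scalar product of $L^2(M_t,e^{-f}d\nu_t)$. The spaces $R_\alpha$ are mutually orthogonal. Let $s_\alpha$ be a column vector whose entries form an orthonormal basis of $R_\alpha$, and let
\[
\rho_\alpha=|s_\alpha|^2e^{-\lambda t}\in C^\infty(M,\R)^T .
\]
Differentiation gives
\begin{equation}\label{eq:D}
D_\zeta\rho_\alpha=(\la\alpha,\zeta\ra-\lambda\theta_\zeta)\rho_\alpha .
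\end{equation}
At a maximum of $\rho_\alpha$ this shows that $\alpha/\lambda$ is a value of $\mu$. In particular, inside the window $\alpha/\lambda$ is bounded, and $\lambda/k$ stays in a compact subset of $(0,\infty)$.

A family of pairs $(t,f)$ is \emph{bounded} if $t-t_{\rm ref}$ and $f$ are bounded in every $C^\ell$ and $\omega_t$ is uniformly positive. All estimates in this section are uniform on bounded families.

\begin{lemma}\label{lem:crude}
Fix $K>0$. Every $s\in\bigoplus_{\lambda\le Kk}R_\alpha$ satisfies
\[
\|s\|_{C^\ell(\{|t|\le1/k\})}\le Ck^{n+1+\ell}\|s\|_{L^2}.
\]
The dimension of this sum is $O(k^{2n+2})$.
\end{lemma}

\begin{proof}
Only $\lambda\ge0$ occurs. Different weights are orthogonal on each level set of $t$. So the $L^2$ norm of $s$ on $\{|t|\le 2/k\}$ is at most $C\|s\|_{L^2}$. Apply the Cauchy estimates on balls of radius comparable to $1/k$. The case $\ell=0$ bounds $\sum\rho_\alpha$, whose integral is the dimension.
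\end{proof}

Put $\gamma_j=\int u^j\chi(u)\,du$ in case (I) and $\gamma_j=1$ in case (II). In both cases $\gamma_{n+1}=1$.

\begin{proposition}\label{prop:exp}
Let $m\in\mathbb Z$ and let $H$ be a smooth function on the hyperplane. In every $C^\ell$ there is an asymptotic expansion
\[
\sum_\alpha\chi_k(\lambda)(\lambda/k)^mH(\alpha/\lambda)\rho_\alpha\sim\sum_{j\ge0}k^{-j}K_j(t,f).
\]
The $K_j$ are smooth functions of finite jets of $t$ and $f$, and
\[
K_0=\gamma_{n+m}e^fH,\qquad
K_1=\gamma_{n+m-1}e^f\big(H(\tfrac12S+\Delta f)+H_iD_if+\tfrac12H_{ij}\Gamma_{ij}\big),
\]
where $H$ and its derivatives are evaluated at $\mu$.
\end{proposition}

For a fixed structure, expansions of this kind are in \cite{HHMS,CHH} in case (I) and in \cite{Lah} in case (II). We need uniformity, so we give a proof. It uses peak functions as in \cite{Tian,BBS}.

\begin{proof}
By Lemma \ref{lem:crude}, each $C^\ell$ norm of the sum grows at most polynomially in $k$. By interpolation, it is therefore enough to obtain the expansion to all orders in $C^0$.

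We recall the Tian--Yau--Catlin--Zelditch theorem \cite[Theorems 4.1.1, 4.1.2]{MM}. On a polarized manifold, the Bergman function of $L^\lambda$ for the measure $e^{-f}\omega^n/((2\pi)^nn!)$ has a uniform expansion $\sum_j b_j\lambda^{n-j}$. The $b_j$ are universal local expressions, with
\begin{equation}\label{eq:b}
b_0=e^f,\qquad b_1=e^f(\tfrac12S+\Delta f).
\end{equation}
This settles $H=1$ in case (II). Steps 1 and 2 do the same in case (I).

\smallskip\noindent\emph{Step 1: peak polynomials.}
Fix $o\in M_t$. Choose holomorphic coordinates $(x,y)\in\C^n\times\C$ centred at $o$ such that, with $\tau=\operatorname{Im}y$,
\[
\xi=\del_\tau,\qquad t=2\operatorname{Re}y+\varphi(x),\qquad \varphi=|x|^2+O(|x|^3).
\]
We work on a box $|x|,|\tau|<\delta$ of uniform size on which $|\varphi-|x|^2|\le|x|^2/8$. There $e^{-f}d\nu=\varrho(x)\,dx\,d\tau/2\pi$. An element of $R_\alpha$ restricts to $M_t$ as $e^{i\lambda\tau-\lambda\varphi/2}F(x)$ with $F$ holomorphic. Let $\kappa$ be a radial cut-off function, equal to $1$ near $0$ and supported within radius $\delta/2$.

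Put $w=\sqrt\lambda\,x$ and expand formally
\[
e^{-\lambda\varphi}\varrho=e^{-|w|^2}\sum_j\lambda^{-j/2}\Theta_j(w,\bar w).
\]
Each $\Theta_j$ is a real polynomial with the parity of $j$, and $\Theta_0=\varrho(0)$. Let $\mathcal P$ be the orthogonal projection onto holomorphic functions in $L^2(e^{-|w|^2}dw)$. It maps polynomials to polynomials and preserves parity. Define holomorphic polynomials by
\[
\Theta_0Q_0=\pi^{-n},\qquad \Theta_0Q_j=-\sum_{i=1}^j\mathcal P(\Theta_iQ_{j-i}).
\]
For a given $N$, set $P_\lambda(x)=\lambda^n\sum_{j<N}\lambda^{-j/2}Q_j(\sqrt\lambda\,x)$. We claim that, for $F$ holomorphic and $\lambda$ real and large,
\begin{equation}\label{eq:peak}
\Big|F(0)-\int\kappa F\overline{P_\lambda}\,e^{-\lambda\varphi}\varrho\,dx\Big|\le C\lambda^{(n-N)/2}\Big(\int_{|x|<\delta}|F|^2e^{-\lambda\varphi}dx\Big)^{1/2}.
\end{equation}
In the variable $w$, the product $\lambda^{-n}P_\lambda e^{-\lambda\varphi}\varrho$ is the sum of a term $Ge^{-|w|^2}$, where $G$ is a polynomial with $\mathcal PG=\pi^{-n}$, and a remainder. The remainder is $O(\lambda^{-N/2}(1+|w|)^{C}e^{-7|w|^2/8})$, and is handled by Cauchy--Schwarz. Since $\kappa$ is radial, only finitely many Taylor coefficients of $F$ pair with $G$. For these, removing $\kappa$ costs an exponentially small error, and the pairing becomes $F(0)$. This proves \eqref{eq:peak}.

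By parity, $P_\lambda(0)=\sum_{2j<N}Q_{2j}(0)\lambda^{n-j}$. The numbers $Q_{2j}(0)$ depend only on finite jets of $\varphi$ and $f$ at $0$, and such jets can be realized on $(\C\mathbb P^n,\mathcal O(1))$. There, H\"ormander's estimate and \eqref{eq:peak} show that $P_\lambda(0)$ is the Bergman function at that point up to $O(\lambda^{n-N/2})$. Hence $Q_{2j}(0)=b_j(o)$.

\smallskip\noindent\emph{Step 2: summing over a window.}
For a real function $a\in C_c^\infty(0,\infty)$ define
\[
\tilde p_a(x,\tau)=\int a(\lambda/k)\,e^{i\lambda\tau-\lambda\varphi(x)/2}P_\lambda(x)\,d\lambda,\qquad p_a=\kappa(x)\kappa(\tau)\tilde p_a .
\]
The function $\tilde p_a$ is a superposition of CR functions. Integration by parts in $\lambda$ bounds it and its first derivatives by $C_jk^{n+2}(1+k|\tau|)^{-j}(1+k|x|^2)^{-j}$ for every $j$. So the cut-offs cost only $O(k^{-\infty})$, and $\delb_bp_a=O(k^{-\infty})$. We regard $p_a$ as a function on $M_t$.

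Let $s\in R_\alpha$ be a unit vector, with $\lambda/k$ in a fixed compact subset of $(0,\infty)$. Fourier inversion in $\tau$ and \eqref{eq:peak} give
\begin{equation}\label{eq:p1}
\la s,p_a\ra=a(\lambda/k)s(o)+O(k^{(n-N)/2}).
\end{equation}
Plancherel's formula and \eqref{eq:peak} with $F=P_\lambda$ give
\begin{equation}\label{eq:p2}
\la p_{a'},p_a\ra=\int(aa')(\lambda/k)P_\lambda(0)\,d\lambda+O(k^{n+1-N/2}).
\end{equation}

Let $\Pi$ be the orthogonal projection onto the closure of $\bigoplus R_\alpha$. Choose $a',a''\in C_c^\infty(0,\infty)$ with $a'=1$ on $\operatorname{supp}a$ and $a''=1$ on $\operatorname{supp}a'$. We claim that, in $L^2$,
\begin{equation}\label{eq:p3}
\Pi\,a''(-i\xi/k)\,p_{a'}=p_{a'}+O(k^{-\infty}).
\end{equation}
The operator $a''(-i\xi/k)$ is convolution along the Reeb flow with a Schwartz function at scale $1/k$. Times larger than $\delta/4$ contribute $O(k^{-\infty})$, and on the line the convolution fixes $\tilde p_{a'}$. So it fixes $p_{a'}$ up to $O(k^{-\infty})$. It also commutes with $\delb_b$.

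On horizontal $(0,1)$-forms with $-i\xi=\lambda$, the transverse Bochner--Kodaira formula gives $\Box_b\ge\lambda-C$. On functions with $-i\xi=\lambda$, the operator $\Box_b$ has discrete spectrum, because $\Box_b-\xi^2$ is elliptic. Applying $\delb_b$ to an eigenfunction shows that the nonzero eigenvalues are at least $\lambda-C$. Therefore $\|u-\Pi u\|^2\le Ck^{-1}\|\delb_bu\|^2$ for $u$ in the range of $a''(-i\xi/k)$. This proves \eqref{eq:p3}.

Pair \eqref{eq:p3} with $p_a$ and expand in an orthonormal basis of weight vectors. By \eqref{eq:p1}, \eqref{eq:p2} and Lemma \ref{lem:crude},
\[
\sum_\alpha a(\lambda/k)\rho_\alpha(o)=\int a(\lambda/k)P_\lambda(0)\,d\lambda+O(k^{C-N/2}),
\]
where $C$ depends only on $n$. Taking $a(u)=u^m\chi(u)$ proves the case $H=1$, with $K_j=\gamma_{n+m-j}b_j$.

\smallskip\noindent\emph{Step 3: general $H$.}
For a multi-index $\beta$ let $J^m_\beta=\sum_\alpha\chi_k(\lambda)(\lambda/k)^m(\alpha/\lambda-\mu)^\beta\rho_\alpha$. By \eqref{eq:D},
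\[
J^m_{\beta+e_i}=k^{-1}\Big(D_iJ^{m-1}_\beta+\sum_j\beta_j\Gamma_{ij}J^{m-1}_{\beta-e_j}\Big).
\]
By induction, $J^m_\beta$ has an expansion in $C^\infty$ starting at order $k^{-\lceil|\beta|/2\rceil}$. Now expand $H(\alpha/\lambda)$ about $\mu$ by Taylor's formula. Since $\chi_k\rho_\alpha\ge0$, the remainder of order $2N$ contributes at most $C\sum_iJ^m_{2Ne_i}=O(k^{-N})$. The terms with $|\beta|\le2$ and \eqref{eq:b} give $K_0$ and $K_1$.
\end{proof}

\section{A moment map for embeddings of the cone}\label{sec:mmap}

\subsection{The weighted sphere}
Finitely many weight vectors $f_1,\dots,f_r$ with positive Reeb weights embed $Y$ in $\C^r\setminus\{0\}$ \cite{OV}. Suppose $f_a(o)\ne0$. In case (I), for large $k$ there is an $l$ such that $V_k$ contains $f_a^l$ and all the $f_a^lf_b$. So every basis $z$ embeds $Y$ in $\C^{N_k}\setminus\{0\}$. In case (II), $z$ is an immersion of $Y$ covering the Kodaira embedding of $X$.

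Let $\Lambda=\operatorname{diag}(\lambda_j)$, and define $t_\Lambda$ on $\C^{N_k}\setminus\{0\}$ by $\sum|Z_j|^2e^{-\lambda_jt_\Lambda}=1$. Thus $t_z=t_\Lambda\circ z$. Differentiating twice at a unit vector $Z$ gives
\begin{equation}\label{eq:levi}
\del t_\Lambda(W)=\frac{Z^*W}{Z^*\Lambda Z},\qquad
\del\delb t_\Lambda(W,\overline W)=\frac{|\pr W|^2}{Z^*\Lambda Z},
\end{equation}
where $\pr W=W-\del t_\Lambda(W)\Lambda Z$. The kernel of $\pr$ is $\C\Lambda Z$, which is the Reeb direction. Hence $t_z\in\cH^T$. On the link, $z^*\Lambda z=kU_z$.

\subsection{The Kempf--Ness functional}
The group $G^c_k=\prod_\alpha GL(R_\alpha)$ acts simply transitively on bases, with maximal compact subgroup $G_k$. Let $\fa_k$ be the space of block diagonal Hermitian matrices $A=(A_\alpha)$. It contains $\bM(z)$, by $T$-invariance, and $c(\zeta)=\operatorname{diag}(c_{\alpha_j}(\zeta))$. We embed $\ft$ in $\fa_k$ by $\zeta\mapsto A_\zeta=\operatorname{diag}\la\alpha_j,\zeta\ra$, so that $e^{A_\zeta/2}z=z\circ\exp(D_\zeta)$. Fix a basis $z^0$ and define
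\begin{equation}\label{eq:Z}
Z_\zeta(gz^0)=kE(t_{gz^0})-\sum_\alpha c_\alpha(\zeta)\log|\det g_\alpha|^2,\qquad g\in G_k^c .
\end{equation}
This is a function on $G_k\backslash G_k^c$. For $A\in\fa_k$, consider the geodesic $e^{\epsilon A/2}z$. By \eqref{eq:levi}, the derivative of its potential at $\epsilon=0$ is, on the link,
\[
\phi_A=\frac{z^*Az}{kU_z}.
\]
Note that $\phi_{A_\zeta}=\theta_\zeta$. Put $n_A=\pr(Az-dz(\nabla\phi_A))$, so that
\begin{equation}\label{eq:decomp}
Az=n_A+\pr dz(\nabla\phi_A)+\phi_A\Lambda z,\qquad |\pr dz(\nabla\phi_A)|^2=kU_z|\del\phi_A|^2 .
\end{equation}
Finally, define a bundle map $\mathcal R$ on $Y$, from the trivial bundle $\C^{N_k}$ to the transverse tangent bundle, by
\[
\mathcal RW=\omega^{a\bar b}\,\del\delb t_\Lambda(W,\overline{\del_bz})\,\del_a .
\]

\begin{lemma}\label{lem:hess}
Along $e^{\epsilon A/2}z$, the first two derivatives of $Z_\zeta$ at $\epsilon=0$ are
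\[
\tr\big(A(\bM(z)-c(\zeta))\big)\qquad\text{and}\qquad \Hess_z(A):=\int|n_A|^2\,\frac{v}{U_z}\,d\nu .
\]
Moreover $\cD\phi_A=(\delb\mathcal R)n_A$, and $n_A=0$ if and only if $A\in\ft$.
\end{lemma}

\begin{proof}
The first derivative follows from (F1). The function $t_\Lambda(e^{\epsilon A/2}z)$ on $Y\times\C$ depends on $\epsilon$ only through $\operatorname{Re}\epsilon$. Evaluating its Levi form on $(-V,2\del_\epsilon)$ with \eqref{eq:levi} gives
\[
\ddot t-2\operatorname{Re}(V\phi_A)+|V|_\omega^2=\frac{|\pr(Az-dz(V))|^2}{kU_z}.
\]
The left side is minimal for $V=\nabla\phi_A$, where it equals $\ddot t-|\del\phi_A|^2$. With (F1) this gives the second derivative. If $A\in\ft$, then $Az$ is tangent to $z(Y)$, so the minimum is zero and $n_A=0$.

Since $\phi_A=\del t_\Lambda(Az)$ on $Y$, we have $\nabla\phi_A=\mathcal R(Az)$. Hence $\cD\phi_A=(\delb\mathcal R)(Az)$. The composition $\mathcal R\circ dz$ is the projection onto the transverse tangent bundle, which is holomorphic. So $\delb\mathcal R$ vanishes on the image of $dz$, and this image contains $Az-n_A$. This proves the formula for $\cD\phi_A$.

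If $n_A=0$, then $\phi_A=\theta_{\zeta'}$ for some $\zeta'$ by (F3). Applying \eqref{eq:decomp} to $A-A_{\zeta'}$ gives $(A-A_{\zeta'})z=0$, so $A=A_{\zeta'}$.
\end{proof}

Thus $i(\bM-c(\zeta))$ is the moment map associated with the convex functional $Z_\zeta$. Its component along $\ft$ does not depend on $z$, because by (F1)
\begin{equation}\label{eq:char}
\tr(A_{\zeta'}\bM(z))=k\int\theta_{\zeta'}v\,d\nu=k\la\bar\mu,\zeta'\ra .
\end{equation}

\begin{proposition}\label{prop:KN}
If a $\zeta$-balanced basis exists, then $Z_\zeta$ is $T^c$-invariant and proper modulo $T^c$. The $\zeta$-balanced bases then form a single orbit of $G_k\times T^c$.
\end{proposition}

\begin{proof}
By \eqref{eq:char}, the derivative of $Z_\zeta$ along $A_{\zeta'}$ is constant. It vanishes at a balanced basis $z$, which gives the invariance. The $A_{\zeta'}$ are central. So modulo $G_k\times T^c$ every basis is $e^{A/2}z$, with $A$ in a fixed complement of $\ft$. Along each such ray, $Z_\zeta$ is strictly convex and has zero initial derivative. Hence it has no further critical point. By compactness of the set of directions, it grows at least linearly.
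\end{proof}

\section{The optimal twist}\label{sec:weight}

\subsection{Two Bergman sums}
For $t\in\cH^T$, $g\in C^\infty(M,\R)^T$ and $\vartheta\in\ft$, define $f$ by
\[
e^{-f}=\gamma_n\,v(\mu)\,e^{-g}.
\]
With $c_\alpha=c_\alpha(\vartheta/k^2)$, set
\[
B_0=\sum_\alpha c_\alpha\rho_\alpha,\qquad B_1=\sum_\alpha(\lambda/k)c_\alpha\rho_\alpha,\qquad B=e^{-f}v^{-1}B_1 .
\]
Suppose $B_0=B=1$. Then the basis $z=(\sqrt{c_\alpha}\,s_\alpha)$ has $t_z=t$ and $v/U_z=v/B_1=e^{-f}$, so it is $\vartheta/k^2$-balanced. Conversely, every $\vartheta/k^2$-balanced basis arises in this way, with $t=t_z$ and $e^g=\gamma_nU_z$.

\begin{lemma}\label{lem:B}
Uniformly for $(t,g,\vartheta)$ in bounded families, $B_0$ and $B$ have complete expansions in every $C^\ell$. The coefficients are smooth functions of $\vartheta$ and of finite jets of $t$ and $g$, and
\begin{align*}
B_0&=e^g+O(k^{-1}),\\
B&=1+k^{-1}\Big(\frac{\gamma_n}2\big(S_v/v-h\big)+\gamma_{n+2}\theta_\vartheta+\gamma_n\Delta_vg\Big)+O(k^{-2}).
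\end{align*}
\end{lemma}

\begin{proof}
With $u=\lambda/k$ and $p=\alpha/\lambda$, the exponential in \eqref{eq:c} is
\[
\exp\big(k^{-1}(u\la p,\vartheta\ra-h(p)/2u)\big).
\]
Expand it in $k^{-1}$ and apply Proposition \ref{prop:exp} to each term. The remainder is controlled by Lemma \ref{lem:crude}. For the subleading term use $f=g-\log v-\log\gamma_n$ and $v_iD_i\log v=|\del v|^2/v$, which give
\[
v(\tfrac12S+\Delta f)+v_iD_if+\tfrac12v_{ij}\Gamma_{ij}=\tfrac12S_v+v\Delta_vg .\qedhere
\]
\end{proof}

\subsection{Existence and asymptotics of the twist}
Following \cite{ST}, consider the convex function on $\ft$
\[
\cG_k(\zeta)=\tr c(\zeta)-k\la\bar\mu,\zeta\ra .
\]
By \eqref{eq:char}, for every basis $z$,
\begin{equation}\label{eq:dG}
d\cG_k(\zeta)\zeta'=-\tr\big(A_{\zeta'}(\bM(z)-c(\zeta))\big).
\end{equation}
So a $\zeta$-balanced basis can exist only if $\zeta$ is a critical point of $\cG_k$. Fix any potential $t$. The \emph{weighted extremal vector field} $\zeta_{\rm ex}$ is defined by requiring that $\theta_{\zeta_{\rm ex}}$ be the $L^2(v\,d\nu)$-projection of $S_v/v-h$ onto $\{\theta_\zeta\}$.

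\begin{proposition}\label{prop:weight}
For large $k$, the function $\cG_k$ has a unique critical point $\zeta_k$, and
\[
k^2\zeta_k=-\frac{\gamma_n}{2\gamma_{n+2}}\,\zeta_{\rm ex}+O(k^{-1}).
\]
Moreover $|\zeta-\zeta_k|\le Ck^{-2}|d\cG_k(\zeta)|$ whenever $|\zeta|\le1/k$.
\end{proposition}

\begin{proof}
We have $\dim R_\alpha=\int\rho_\alpha e^{-f}d\nu$. For $|\zeta|\le1/k$, the quotient $c_\alpha(\zeta)/\chi_k(\lambda)$ is bounded below. Integrating Proposition \ref{prop:exp}, with $m=2$ and $H$ quadratic, gives
\[
d^2\cG_k(\zeta)(\zeta',\zeta')=\sum_\alpha c_\alpha(\zeta)\la\alpha,\zeta'\ra^2\dim R_\alpha\ge C^{-1}k^2\int\theta_{\zeta'}^2\,d\nu .
\]
In particular the weights in the window span $\ft^*$, and $\cG_k$ is strictly convex on all of $\ft$.

Take $g=0$ and $\vartheta$ bounded. By \eqref{eq:D},
\[
\sum_\alpha c_\alpha\la\alpha,\zeta'\ra\rho_\alpha=k\theta_{\zeta'}B_1+D_{\zeta'}B_0 .
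\]
Integrate against $e^{-f}d\nu$ and use Lemma \ref{lem:B}. This gives
\[
d\cG_k(\vartheta/k^2)\zeta'=\int\theta_{\zeta'}\Big(\frac{\gamma_n}2(S_v/v-h)+\gamma_{n+2}\theta_\vartheta\Big)v\,d\nu+O(k^{-1})|\zeta'| .
\]
The integral vanishes for $\vartheta=-\gamma_n\zeta_{\rm ex}/2\gamma_{n+2}$. All the assertions now follow from the lower bound for $d^2\cG_k$ on the ball of radius $1/k$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Until the end of the proof of part (1), $t_\infty$ is a $(v,h)$-extremal potential and $\cU$ is the neighbourhood in \eqref{eq:gap}. We write $c=c(\zeta_k)$. On $\fa_k$ we use both the operator norm $\|\cdot\|$ and the scalar product
\[
\la A,A'\ra_c=\tr(cAA'),
\]
with norm $|\cdot|_c$. Let $\ft^\perp$ be the orthogonal complement of $\ft$ for this product.

\subsection{A lower bound for the derivative of the moment map}

\begin{proposition}\label{prop:hess}
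For every $C_0$ there is a $C$ such that the following holds for large $k$. Suppose that $t_z\in\cU$, that $\bM(z)\ge c/2$, and that the first two derivatives of $z$ are bounded by $k^{C_0}$ along $M_{t_z}$. Then
\[
\Hess_z(A)\ge k^{-C}|A|_c^2\qquad\text{for all }A\in\ft^\perp .
\]
\end{proposition}

\begin{proof}
The exponent $C$ may change from line to line. The numbers $\lambda_j/k$, and hence $U_z$, lie in a fixed compact subset of $(0,\infty)$. Implicit differentiation then bounds the first three derivatives of $t_\Lambda$ on the unit sphere, as multilinear forms, independently of $k$. By the definition of $\mathcal R$ and the hypotheses, $|\delb\mathcal R|\le k^C$ on the link.

Lemma \ref{lem:hess} and \eqref{eq:gap} therefore give a $\zeta\in\ft$ such that $A'=A-A_\zeta$ satisfies
\[
\|\phi_{A'}\|_{W^{1,2}}^2\le k^C\Hess_z(A).
\]
We have $n_{A'}=n_A$. So \eqref{eq:decomp} yields
\[
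\tfrac12|A'|_c^2\le\tr(A'^2\bM(z))=\int|A'z|^2\frac v{U_z}\,d\nu\le k^C\Hess_z(A).
\]
Finally $|A|_c\le|A'|_c$, since $A\in\ft^\perp$.
\end{proof}

\subsection{Approximate solutions}

\begin{proposition}\label{prop:approx}
There are $\phi_j,g_j\in C^\infty(M,\R)^T$ and $\vartheta_j\in\ft$ such that, for every $q\ge1$, the data
\[
t=t_\infty+\sum_{j=1}^qk^{-j}\phi_j,\qquad g=\sum_{j=1}^qk^{-j}g_j,\qquad \vartheta=\sum_{j=0}^qk^{-j}\vartheta_j
\]
satisfy $B_0=1+O(k^{-q-1})$ and $B=1+O(k^{-q-2})$ in every $C^\ell$.
\end{proposition}

\begin{proof}
These data form a bounded family. So we may substitute them in Lemma \ref{lem:B} and expand the coefficients by Taylor's formula. Since $t_\infty$ is extremal, we can choose $\vartheta_0$ so that the $k^{-1}$ term of $B$ vanishes.

Let $j\ge1$, and suppose that all the data of index less than $j$ have been chosen. The $k^{-j}$ coefficient of $B_0$ is $g_j$ plus known terms. We choose $g_j$ to make it vanish. By (F2), the $k^{-j-1}$ coefficient of $B$ is
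\[
-\frac{\gamma_n}2\L\phi_j+\gamma_{n+2}\theta_{\vartheta_j}+\gamma_n\Delta_vg_j+\text{known terms},
\]
with all operators taken at $t_\infty$. By (F3), we can choose $\phi_j$ and $\vartheta_j$ to make it vanish.
\end{proof}

\subsection{End of the proof}
Fix $\ell\ge4$ and a large integer $q$, and take $(t,g,\vartheta)$ from Proposition \ref{prop:approx}. In this subsection the exponents $C$ depend only on $n$ and $\ell$, \emph{not on $q$}. All inequalities hold for $k\ge k_0(q,\ell)$. Multiplicative constants, which may depend on $q$, are absorbed by increasing $C$. Put
\[
c'=c(\vartheta/k^2),\qquad z=(\sqrt{c'_\alpha}\,s_\alpha).
\]
Both twists are $O(k^{-2})$, so the ratios $c'_\alpha/c_\alpha$ are bounded above and below. We look for a balanced basis of the form $e^{A/2}z$ with $A\in\ft^\perp$.

\smallskip\noindent\emph{Step 1: dependence on $A$.}
For $A\in\fa_k$ let $\rho_\alpha(A)=s_\alpha^*e^{A_\alpha}s_\alpha\,e^{-\lambda t}$. The potential of $e^{A/2}z$ is $t+\psi(A)$, where $\psi=\psi(A)$ is the unique solution of
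\begin{equation}\label{eq:psi}
\sum_\alpha c'_\alpha\rho_\alpha(A)e^{-\lambda\psi}=1 .
\end{equation}
Its function $U$ is $U(A)=\sum_\alpha(\lambda/k)c'_\alpha\rho_\alpha(A)e^{-\lambda\psi(A)}$.

Regard the left side of \eqref{eq:psi} as a map from $\fa_k\times C^\ell(M)$ to the Banach algebra $C^\ell(M)$. By Lemma \ref{lem:crude}, its first two derivatives are bounded by $k^C$ on $\{\|A\|\le1,\ \|\psi\|_{C^\ell}\le1/k\}$. At the origin its value is $B_0=1+O(k^{-q-1})$. Its $\psi$-derivative there is multiplication by $-kB_1$, and $B_1\to1/\gamma_n$ in $C^\ell$.

The quantitative implicit function theorem now gives an exponent $C_1=C_1(n,\ell)$ such that, for large $q$, on the ball $\|A\|\le k^{-C_1}$,
\begin{equation}\label{eq:psiest}
\|\psi(0)\|_{C^\ell}\le k^{-q},\qquad \|\psi(A)\|_{C^\ell}\le 1/k,\qquad \|d\psi\|+\|d^2\psi\|\le k^C .
\end{equation}
The first two derivatives of $U(A)\in C^\ell(M)$ are likewise bounded by $k^C$, and $\|U(0)-B_1\|_{C^\ell}\le k^{C-q}$.

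Define the function $W_\lambda(A)$ on $M$ by
\[
e^{-\lambda\psi(A)}\,\frac{v(\mu_{t+\psi(A)})}{U(A)}\,d\nu_{t+\psi(A)}=W_\lambda(A)\,e^{-f}d\nu_t .
\]
For a function $W$, let $\cT_\alpha(W)=\int_{M_t}s_\alpha s_\alpha^*\,We^{-f}d\nu_t$. Then $\cT_\alpha(1)=I$ and $\|\cT_\alpha(W)\|\le\sup|W|$. By construction,
\begin{equation}\label{eq:Mformula}
\bM(e^{A/2}z)_\alpha=c'_\alpha\,e^{A_\alpha/2}\,\cT_\alpha(W_\lambda(A))\,e^{A_\alpha/2}.
\end{equation}
From \eqref{eq:psiest} and $B=1+O(k^{-q-2})$ we obtain, in the supremum norm,
\begin{equation}\label{eq:W}
|W_\lambda(0)-1|\le k^{C-q},\qquad \|dW_\lambda\|+\|d^2W_\lambda\|\le k^C .
\end{equation}

At the origin we need the stronger bound
\begin{equation}\label{eq:smoothing}
\sup|dW_\lambda(0)A|\le k^C|A|_c .
\end{equation}
To prove it, note that $A$ enters $\psi$ and $U$ only through the functions $c'_\alpha\rho_\alpha(A)$. By Lemma \ref{lem:crude} and Cauchy--Schwarz, their derivatives at the origin satisfy
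\[
\sum_\alpha c'_\alpha\|s_\alpha^*A_\alpha s_\alpha e^{-\lambda t}\|_{C^\ell}\le k^C\sum_\alpha c_\alpha(\tr A_\alpha^2)^{1/2}\le k^C|A|_c .
\]
Differentiating \eqref{eq:psi} and the definitions of $U$ and $W_\lambda$ gives \eqref{eq:smoothing}.

\smallskip\noindent\emph{Step 2: passing to the optimal twist.}
By \eqref{eq:Mformula} and \eqref{eq:W}, $\|c'^{-1}\bM(z)-I\|\le k^{C-q}$. Then \eqref{eq:dG} gives $|d\cG_k(\vartheta/k^2)|\le k^{C-q}$. By Proposition \ref{prop:weight}, $|\vartheta/k^2-\zeta_k|\le k^{C-q}$, and so
\[
|c'_\alpha/c_\alpha-1|\le k^{C-q}\qquad\text{for all }\alpha .
\]
Define
\[
\Phi(A)=c^{-1}\bM(e^{A/2}z)-I\in\fa_k .
\]
Since $d\cG_k(\zeta_k)=0$, equation \eqref{eq:dG} shows that \emph{$\Phi$ takes its values in $\ft^\perp$}. This is the purpose of the optimal twist. By \eqref{eq:Mformula}, \eqref{eq:W} and \eqref{eq:smoothing}, for large $q$,
\begin{gather}
\|\Phi(0)\|\le k^{C-q},\qquad \|d^2\Phi\|\le k^C\ \text{ on }\{\|A\|\le k^{-C_1}\},\label{eq:Phi1}\\
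\|d\Phi(0)A-A\|\le\tfrac12\|A\|+k^C|A|_c .\label{eq:Phi2}
\end{gather}

\smallskip\noindent\emph{Step 3: inverting the derivative.}
The basis $z$ satisfies the hypotheses of Proposition \ref{prop:hess}, with $C_0$ depending only on $n$. This follows from \eqref{eq:psiest}, \eqref{eq:Phi1} and Lemma \ref{lem:crude}. For $A\in\ft^\perp$, Lemma \ref{lem:hess} therefore gives
\[
\la d\Phi(0)A,A\ra_c=\Hess_z(A)\ge k^{-C}|A|_c^2 .
\]
Since $\tr c\le k^C$, we get $|A|_c\le k^C|d\Phi(0)A|_c\le k^C\|d\Phi(0)A\|$. Inserting this in \eqref{eq:Phi2} yields
\[
\|A\|\le k^C\|d\Phi(0)A\|,\qquad A\in\ft^\perp .
\]
So $d\Phi(0)$ is invertible on $\ft^\perp$, with inverse bounded by $k^C$ for the operator norm. No lower bound for the $c_\alpha$ has been used.

By \eqref{eq:Phi1}, for large $q$ the map $A\mapsto A-d\Phi(0)^{-1}\Phi(A)$ is a contraction of a ball of radius $k^{C-q}$ in $(\ft^\perp,\|\cdot\|)$. Its fixed point $A$ gives a $\zeta_k$-balanced basis $z_k=e^{A/2}z$. By Step 1,
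\[
\|t_{z_k}-t\|_{C^\ell}+\|U_{z_k}-B_1\|_{C^\ell}\le k^{C-q}.
\]
Thus for every $\ell$ and all $k\ge k_\ell$ there is a balanced basis for which $(t_{z_k},U_{z_k})$ is within $1/\ell$ of $(t_\infty,1/\gamma_n)$ in $C^\ell$. A diagonal choice gives convergence in $C^\infty$. Uniqueness is Proposition \ref{prop:KN}. This proves part (1).

\smallskip
For part (2), put $e^{g_k}=\gamma_nU_{z_k}$ and $\vartheta_k=k^2\zeta_k$. By hypothesis and Proposition \ref{prop:weight}, the triples $(t_{z_k},g_k,\vartheta_k)$ form a bounded family, and $\vartheta_k$ has a limit $\vartheta$. They satisfy $B_0=B=1$. The first expansion of Lemma \ref{lem:B} gives $g_k\to0$ in $C^\infty$. The second then gives, at the limit potential,
\[
\frac{\gamma_n}2(S_v/v-h)+\gamma_{n+2}\theta_\vartheta=0 .
\]
So $t$ is $(v,h)$-extremal, and Theorem \ref{thm:main} is proved.\qed

\subsection{Proofs of the corollaries}
Corollary \ref{cor:stab} follows from Theorem \ref{thm:main} and Proposition \ref{prop:KN}.

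\begin{proof}[Proof of Corollary \ref{cor:uniq}]
Let $t$ and $t'$ be extremal. Fix a window of type (I), and let $t_k\to t$ and $t'_k\to t'$ be the balanced potentials. By uniqueness, $t'_k=t_k\circ\exp(D_{\beta_k})$ for some $\beta_k\in\ft$. Consider the function $\theta_{\beta_k}$ computed for $t_k$. Where it attains its maximum or its minimum, $\beta_k$ is proportional to $\xi$, and so $t'_k-t_k=\theta_{\beta_k}$ there. Hence $\sup|\theta_{\beta_k}|$ is bounded, and so is $\beta_k$. A subsequential limit $\beta$ satisfies $t'=t\circ\exp(D_\beta)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:split}]
We use the window (II). The identity component of $\mathrm{Aut}(X)$ is the product of those of the factors, so $T$ is generated by maximal tori $T_1$ and $T_2$ of the factors. Let $\zeta^i_k$ be their optimal twists, and let $c^i$, $\bM^i$, $Z^i$ be the associated objects. Both $\tr c^i$ and $\tr\bM^i$ equal $a_i:=\int v_i\,d\nu$. By \eqref{eq:c} and \eqref{eq:bal},
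\[
c(\zeta^1_k+\zeta^2_k)=c^1\otimes c^2,\qquad \bM(z^1\otimes z^2)=\bM^1(z^1)\otimes\bM^2(z^2).
\]
Then \eqref{eq:dG} shows that $\zeta_k=\zeta_k^1+\zeta_k^2$. Comparing derivatives gives
\[
Z_{\zeta_k}(z^1\otimes z^2)=a_2Z^1(z^1)+a_1Z^2(z^2)+\text{const}.
\]
The matrix $A\otimes I$ lies in $\ft$ only if $A$ lies in the Lie algebra of $T_1$, and similarly for the second factor. So by Corollary \ref{cor:stab}, each $Z^i$ is proper modulo $T_i^c$ and has a minimum $z^i$. The basis $z^1\otimes z^2$ is balanced and induces a product metric. By uniqueness, every balanced metric on $X$ is a product, and therefore so is the limit. On a product, $S_v/v-h$ is the sum of the corresponding functions of the factors. Hence each factor is $(v_i,h_i)$-extremal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} V. Apostolov and D. M. J. Calderbank, \emph{The CR geometry of weighted extremal K\"ahler and Sasaki metrics}, Math. Ann. 379 (2021).

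\bibitem{AH} V. Apostolov and H. Huang, \emph{A splitting theorem for extremal K\"ahler metrics}, J. Geom. Anal. 25 (2015).

\bibitem{AJL} V. Apostolov, S. Jubert and A. Lahdili, \emph{Weighted K-stability and coercivity with applications to extremal K\"ahler and Sasaki metrics}, Geom. Topol. 27 (2023).

\bibitem{BBS} R. Berman, B. Berndtsson and J. Sj\"ostrand, \emph{A direct approach to Bergman kernel asymptotics for positive line bundles}, Ark. Mat. 46 (2008).

\bibitem{BWN} R. Berman and D. Witt Nystr\"om, \emph{Complex optimal transport and the pluripotential theory of K\"ahler--Ricci solitons}, arXiv:1401.8264.

\bibitem{BGS} C. P. Boyer, K. Galicki and S. R. Simanca, \emph{Canonical Sasakian metrics}, Comm. Math. Phys. 279 (2008).

\bibitem{CHH} C.-C. Chang, H. Herrmann and C.-Y. Hsiao, \emph{On the second coefficient in the semi-classical expansion of Toeplitz operators}, arXiv:2412.11697.

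\bibitem{vC} C. van Coevering, \emph{Monge--Amp\`ere operators, energy functionals, and uniqueness of Sasaki-extremal metrics}, preprint, 2015.

\bibitem{CS} T. Collins and G. Sz\'ekelyhidi, \emph{K-semistability for irregular Sasakian manifolds}, J. Differential Geom. 109 (2018).

\bibitem{CDF} G. Courtois, E. Di Nezza and T. Franzinetti, \emph{Quantizing geodesics in K\"ahler and Sasaki geometry}, arXiv:2603.01665.

\bibitem{DJL} E. Di Nezza, S. Jubert and A. Lahdili, \emph{Weighted cscK metric (II): the continuity method}, arXiv:2503.22183.

\bibitem{Don} S. K. Donaldson, \emph{Scalar curvature and projective embeddings, I}, J. Differential Geom. 59 (2001).

\bibitem{EKA} A. El Kacimi-Alaoui, \emph{Op\'erateurs transversalement elliptiques sur un feuilletage riemannien et applications}, Compositio Math. 73 (1990).

\bibitem{FOW} A. Futaki, H. Ono and G. Wang, \emph{Transverse K\"ahler geometry of Sasaki manifolds and toric Sasaki--Einstein manifolds}, J. Differential Geom. 83 (2009).

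\bibitem{HL} J. Han and Y. Liu, \emph{On the existence of weighted-cscK metrics}, arXiv:2406.10939.

\bibitem{Has} Y. Hashimoto, \emph{Balanced metrics for extremal K\"ahler metrics and Fano manifolds}, arXiv:2311.11612.

\bibitem{HHL} H. Herrmann, C.-Y. Hsiao and B. Lamel, \emph{Approximation of pseudohermitian structures via embeddings into spheres}, arXiv:2506.14033.

\bibitem{HHMS} H. Herrmann, C.-Y. Hsiao, G. Marinescu and W.-C. Shen, \emph{Semi-classical spectral asymptotics of Toeplitz operators on CR manifolds}, arXiv:2303.17319.

\bibitem{Ioos} L. Ioos, \emph{Balanced metrics for K\"ahler--Ricci solitons and quantized Futaki invariants}, J. Funct. Anal. 282 (2022).

\bibitem{JP} S. Jubert and C.-M. Pan, \emph{Extremal Sasaki manifolds and weighted K-stability}, arXiv:2610.10216.

\bibitem{Lah} A. Lahdili, \emph{K\"ahler metrics with constant weighted scalar curvature and weighted K-stability}, Proc. London Math. Soc. 119 (2019).

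\bibitem{Lah2} A. Lahdili, \emph{Convexity of the weighted Mabuchi functional and the uniqueness of weighted extremal metrics}, Math. Res. Lett. 30 (2023).

\bibitem{LP} A. Loi and G. Placini, \emph{Any Sasakian structure is approximated by embeddings into spheres}, preprint, 2022.

\bibitem{MM} X. Ma and G. Marinescu, \emph{Holomorphic Morse inequalities and Bergman kernels}, Progr. Math. 254, Birkh\"auser, 2007.

\bibitem{Mab} T. Mabuchi, \emph{Asymptotic polybalanced kernels on extremal K\"ahler manifolds}, Asian J. Math. 22 (2018).

\bibitem{OV} L. Ornea and M. Verbitsky, \emph{Embeddings of compact Sasakian manifolds}, Math. Res. Lett. 14 (2007).

\bibitem{PaSh} M. Palmieri and W.-C. Shen, \emph{Toeplitz coefficients and the Lu--Tian correspondence on Sasakian manifolds}, arXiv:2611.21343.

\bibitem{PS} D. H. Phong and J. Sturm, \emph{Scalar curvature, moment maps, and the Deligne pairing}, Amer. J. Math. 126 (2004).

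\bibitem{RT} J. Ross and R. Thomas, \emph{Weighted projective embeddings, stability of orbifolds, and constant scalar curvature K\"ahler metrics}, J. Differential Geom. 88 (2011).

\bibitem{ST} Y. Sano and C. Tipler, \emph{A moment map picture of relative balanced metrics on extremal K\"ahler manifolds}, arXiv:1703.09458.

\bibitem{Sey} R. Seyyedali, \emph{Relative Chow stability and extremal metrics}, Adv. Math. 316 (2017).

\bibitem{Tian} G. Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. 32 (1990).

\bibitem{TZ} G. Tian and X. Zhu, \emph{A new holomorphic invariant and uniqueness of K\"ahler--Ricci solitons}, Comment. Math. Helv. 77 (2002).

\end{thebibliography}

\end{document}
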